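\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Cd}{\dot C^\infty}
\newcommand{\Pt}{\widetilde P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rt}{\widetilde{\mathcal R}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathrm{fd}}
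\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Heat kernel asymptotics up to infinite time]{Heat kernel asymptotics for fibred boundary metrics up to infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talebi and Vertman showed that the heat kernel of the Hodge Laplacian of a fibred boundary metric is polyhomogeneous for finite times. We describe this kernel for all times $0\le t\le\infty$, with no spectral gap, non-resonance or additional decay assumption. On a compact manifold with corners it is a smooth function of $1/\log t$ with polyhomogeneous values. We show that it is itself polyhomogeneous if and only if a cohomological obstruction vanishes. The obstruction does not depend on the metric, and it vanishes whenever the base of the boundary fibration has even dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
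\tableofcontents

\section{Introduction and statement of the main results}

Let $\Mb$ be a compact $m$-dimensional manifold with interior $M$. Suppose that its boundary carries a fibration $\phi:\partial M\to B$ with closed fibre $F$ and closed base $B$ of dimension $b\ge 0$, and let $x$ be a boundary defining function. A fibred boundary metric, or $\phi$-metric, is a Riemannian metric on $M$ which in a collar of the boundary has the form
\begin{equation}\label{metric}
g_\phi=\frac{dx^2}{x^4}+\frac{\phi^*g_B}{x^2}+g_F+h=:g_0+h,\qquad h\in x\,C^\infty(\Mb,\mathrm{Sym}^2\,{}^\phi T^*M).
\end{equation}
Here $\phi^*g_B+g_F$ is a Riemannian submersion metric on $\partial M$. The bundle ${}^\phi T^*M$ is spanned by $x^{-2}dx$, $x^{-1}dy_i$, $dz_j$, where $y$ and $z$ are coordinates on the base and the fibre. We study the heat kernel of the Hodge Laplacian $\Delta_q$ on $q$-forms, and begin by recalling what is known about it.

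\subsection{The heat kernel for finite times}
Extending work of Albin \cite{Alb} and Sher \cite{Sher}, Talebi and Vertman \cite[Theorem 1.1, Corollary 7.2]{TV} proved that for finite times the heat kernel lifts to a polyhomogeneous section on a blowup $HM_\phi$ of $[0,\infty)_{\sqrt t}\times\Mb^2$. The lift is smooth at the fibre diagonal face fd, has order $-m$ at the temporal diagonal td, and vanishes to infinite order at the other faces lf, rf, ff and tf. Zeta functions and analytic torsion also require the limit $t\to\infty$. This is a global problem, since the continuous spectrum of the Hodge Laplacian reaches down to zero.

\subsection{Large times for scattering metrics}
If $F$ is a point, $g_\phi$ is called a scattering metric. In this case Sher \cite{Sher} deduced polyhomogeneity of the scalar heat kernel up to $t=\infty$ from the low energy resolvent of Guillarmou and Hassell \cite{GH1}. Guillarmou and Sher \cite{GS} treated forms, assuming that $h=O(x^3)$, that there is no zero resonance, and that zero is not an indicial root. In \cite[Remark 1]{GS} they suggest that the last two assumptions can be removed, and that polyhomogeneity probably fails for some resonances.

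Inverse powers of logarithms are indeed familiar at thresholds. For Schr\"odinger operators we refer to Jensen and Nenciu \cite{JN}, Wang \cite{Wang} and Guillarmou and Hassell \cite{GH2}, and for Hahn meromorphic expansions of the localized resolvent to M\"uller and Strohmaier \cite{MS} and Strohmaier and Waters \cite{SW}. They also appear in the heat kernel estimates on $\R^2\#\R^2$, see Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS}.

\subsection{Large times for fibred boundary metrics}
For general fibres the low energy resolvent was constructed by Grieser, Talebi and Vertman \cite{GTV}. They assume $h=O(x^3)$, $b\ge2$, absence of indicial roots in $[-1,1]$, and that the horizontal Gauss Bonnet operator commutes with the projection onto fibre harmonic forms. Kottke and Rochon \cite{KR} independently obtained such a description for $h=O(x^2)$, under a spectral gap condition which includes
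\[
H^j(B,\sH)=0\quad\text{for } j\in\{\tfrac{b-1}2,\tfrac b2,\tfrac{b+1}2\}.
\]
Here $\sH$ is the flat bundle over $B$ formed by the cohomology of the fibres. Talebi \cite{Tal} and Lye and Vertman \cite{LV} derived large time heat asymptotics from \cite{GTV}, under the assumptions of that paper.

\subsection{Main results and structure of the paper}
We remove all of these assumptions. In \S\ref{space} we compactify $HM_\phi$ to a manifold with corners $\overline{HM}_\phi$, by adding four boundary faces at $t=\infty$.

\begin{Th}\label{main}
For every $\phi$-metric \eqref{metric} and every degree $q$, the heat kernel $H$ of $\Delta_q$ has the form
\[
H=H_0+H_1(\eta)\big|_{\eta=1/\log t}.
\]
Here $H_0$ is polyhomogeneous on $\overline{HM}_\phi$, smooth at \textup{fd}, of order $-m$ at \textup{td}, and vanishes to infinite order at \textup{lf, rf, ff, tf}. The sections $H_1(\eta)$ are polyhomogeneous on $\overline{HM}_\phi$ with a fixed index family and depend smoothly on $\eta\in[0,1]$. They are supported in $t\ge3$ and vanish to infinite order at \textup{lf, rf, ff, fd}. Moreover,
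\begin{equation}\label{mainbound}
|H(t,p,p')|\le C\,(x+t^{-1/2})^{\frac{b+1}2}(x'+t^{-1/2})^{\frac{b+1}2},\qquad t\ge1.
\end{equation}
\end{Th}

Our second result decides when the variable $1/\log t$ is needed.

\begin{Def}
A solution of $\Delta_q\psi=0$ is \emph{critical of the first kind} if $|\psi|=O(x^{\frac{b+1}2})$ and $\psi\notin L^2$. It is \emph{critical of the second kind} if $|\psi|$ is $O(x^{\frac{b-1}2}|\log x|)$ but not $O(x^{\frac{b-1}2})$.
\end{Def}

\begin{Th}\label{criterion}
For every $\phi$-metric and every degree $q$ the following are equivalent.
\begin{enumerate}
\item The heat kernel of $\Delta_q$ is polyhomogeneous on $\overline{HM}_\phi$.
\item For each $f\in C_c^\infty$, the function $\la e^{-t\Delta_q}f,f\ra$ is polyhomogeneous at $t=\infty$.
\item There is no critical $q$-form.
\end{enumerate}
\end{Th}

Thus all other zero resonances are harmless. If all degrees are taken together, the condition no longer involves the metric. We say that a polyhomogeneous section of $\Lambda^*{}^\phi T^*M$ has order $\ge a$, or $>a$, if all its exponents do, logarithms being allowed. Using such sections, we set
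\[
H^q_+:=\frac{\{\text{closed $q$-forms of order}\ge\frac{b+1}2\}}{\{\text{those equal to $du$ with $u$ of order}\ge\frac{b-1}2\}},
\]
and define $H^q_-$ in the same way with strict inequalities. These are polyhomogeneous counterparts of the weighted cohomologies of Hausel, Hunsicker and Mazzeo \cite{HHM}.

\begin{Th}\label{topology}
The heat kernel of the full Hodge Laplacian is polyhomogeneous on $\overline{HM}_\phi$ if and only if the natural map $H^q_-\to H^q_+$ is an isomorphism for all $q$. In particular:
\begin{enumerate}
\item It is polyhomogeneous for every $\phi$-metric if $b$ is even, or if $b$ is odd and $H^{(b\pm1)/2}(B,\sH)=0$.
\item For a scattering metric in even dimension $m$, it is polyhomogeneous if and only if $H^{m/2}(\Mb,\partial M)\to H^{m/2}(\Mb)$ is an isomorphism.
\end{enumerate}
\end{Th}

\begin{Cor}\label{zeta}
If there is no critical $q$-form, for instance if $b$ is even, the renormalized heat trace of $\Delta_q$ is polyhomogeneous at $t=0$ and at $t=\infty$. Hence the renormalized zeta function of $\Delta_q$ is meromorphic on $\mathbb C$.
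\end{Cor}

\begin{Ex}
The Taub-NUT metric has $b=2$, so its heat kernel is polyhomogeneous for all times. In its standard form $h$ is only $O(x)$. In contrast, no scattering metric on the interior of $\mathbb S^2\times\mathbb D^2$ has a polyhomogeneous heat kernel, because the map in (2) is the zero map between one-dimensional spaces. On a connected surface with two Euclidean ends even the scalar heat kernel is not polyhomogeneous, since there is a harmonic function of logarithmic growth. So the term $H_1$ in Theorem \ref{main} cannot be dropped.
\end{Ex}

In \S\ref{prelim} we bring $d+\delta$ into a normal form and prove scale invariant elliptic estimates. In \S\ref{space} we define the heat space and outline the construction. Its four steps occupy \S\ref{step1}--\S\ref{step4} and prove Theorem \ref{main}. The remaining results are proved in \S\ref{obstruction}. We use \cite{TV} only for $t\le2$, and we do not use the low energy calculi of \cite{GH1,GS,GTV,KR}.

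\subsection{Outlook}
The proofs of Theorems \ref{main} and \ref{criterion} use the Hodge Laplacian only through Proposition \ref{normalform} and \eqref{DC}, so they apply to any Dirac type operator with such a normal form. We make no large time claim for the general Laplace type operators admitted in \cite{TV}, whose fibrewise kernels need not form a bundle. We also do not determine the smallest index sets at $t=\infty$.

\section{Preliminaries on polyhomogeneity and the Hodge Laplacian}\label{prelim}

We assume $x\le 1$ and write $r=1/x$. Throughout, $\chi$ is a smooth function on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. The cutoff $\kappa=\kappa(x)$ equals $1$ near $\partial M$ and is supported in the collar. Bundles are suppressed from the notation.

\subsection{Polyhomogeneous functions}
We refer to \cite{Mel,Mel2} for blowups, polyhomogeneous functions and the pullback and pushforward theorems. All our exponents are real. Polyhomogeneous sections with a fixed index family form a Fr\'echet space. On $\Mb$ we write $S^a$ for the sections all of whose b-derivatives are $O(x^a)$, and $\Cd=\bigcap_aS^a$.

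\begin{Lem}\label{finite}
Let $Y$ be a compact manifold with corners, $w$ a product of boundary defining functions, and $u$ smooth in the interior. Suppose there is $C$ such that for every $N$
\[
u=u_N+\sum_{\rm finite}w^\gamma(\log w)^j a_{\gamma j},\qquad \gamma\ge-C,\quad a_{\gamma j}\in C^N(Y),
\]
with $u_N$ polyhomogeneous of order $\ge-C$ at all faces. Then $u$ is polyhomogeneous.
\end{Lem}

\begin{proof}
Taylor's formula gives finite expansions of $u$ at each face, and jointly at the corners. The order of the remainder, and the number of b-derivatives it admits, tend to infinity with $N$. Its growth at the other faces is bounded in terms of $C$. By uniqueness of coefficients these expansions are compatible, and they define an index family.
\end{proof}

We also use the standard interpolation inequality on cubes $\Omega'\Subset\Omega$. Given $s$, $j$ and $\vartheta\in(0,1)$, there is $J$ with
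\begin{equation}\label{interp}
\|u\|_{C^j(\Omega')}\le C\|u\|_{H^{-s}(\Omega)}^{1-\vartheta}\|u\|_{C^J(\Omega)}^{\vartheta}.
\end{equation}

\subsection{A normal form for the Gauss Bonnet operator}
Over the collar we identify $\Lambda^*{}^\phi T^*M$ with its restriction to $\partial M$, by rescaling covectors from $B$ with the factor $r$. A \emph{vertical operator} is a family of operators on the fibres, smooth in $(x,y)$ up to $x=0$, each the sum of a differential and a smoothing operator. Let $Z_0=r\partial_r$, and let $Z_1,\dots,Z_b$ be covariant derivatives along the horizontal lifts of the $\partial_{y_i}$. We write $\fD$ for the algebra generated locally by the $Z_i$ and the vertical operators. Its subspace $\fD^1$ consists of the operators $\sum B_iZ_i+C$ with $B_i$ and $C$ vertical of order $0$ and $1$, respectively.

Let $D_F=d_F+\delta_F$ be the fibrewise Gauss Bonnet operator of $g_F$, and $\Delta_F=D_F^2$. The projection $\Pi$ onto $\ker D_F\cong\sH$ is a vertical smoothing operator. We put $\Pi^\perp=1-\Pi$, and let $D_F^{-1}$ and $\Delta_F^{-1}$ vanish on the range of $\Pi$. Let $d_\sH$ be the differential on $\Omega^*(B,\sH)$, $\delta_\sH$ its adjoint, and $N_B$ the form degree on $B$. With $\varepsilon=dr\wedge$ and $\iota=\varepsilon^*$, define on the range of $\Pi$
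\begin{equation}\label{dC}
d_C=\varepsilon\Big(\partial_r+\frac{N_B-\frac{b-1}2}{r}\Big)+\frac{d_\sH}r,\qquad
\delta_C=\iota\Big(-\partial_r+\frac{N_B-\frac{b+1}2}{r}\Big)+\frac{\delta_\sH}r .
\end{equation}
From now on $L^2$ refers to a bundle metric and a measure which in the collar equal the metric of $g_0$ and $r\,dr\,\mathrm{dvol}_{\partial M}$.

\begin{Prop}\label{normalform}
There is a degree preserving unitary map $U=x^{\frac{b-1}2}U_0:L^2\to L^2(M,g_\phi)$ with the following properties. Each of $U_0^{\pm1}$ is the sum of a smooth bundle map over $\Mb$ and a vertical smoothing operator supported in the collar. Near $\partial M$, the operator $D:=U^{-1}(d+\delta)U$ satisfies
\[
D\in D_F+xD_1+x^2\fD^1,\qquad [D_1,\Pi]=0,\qquad xD_1\Pi=(d_C+\delta_C)\Pi .
\]
Here $D_1-\sum c_iZ_i$ is vertical of order one, and $c_i$ is Clifford multiplication by $dr$ and $r\,dy_i$. The $c_i$ anticommute with $D_F$.
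\end{Prop}

\begin{proof}
In the rescaled frames $d=d_F+xd_1+x^2d_2$. Here $d_2$ is a bundle map, $d_1=\varepsilon(r\partial_r+N_B)+d_H$, and the horizontal differential $d_H$ satisfies $\Pi d_H\Pi=d_\sH$, cf. \cite[\S5]{HHM}. Choose a degree preserving bundle map $A=1+xA_1+O(x^2)$ such that $x^{\frac{b-1}2}A:L^2\to L^2(M,g_\phi)$ is unitary. Conjugation by this map turns $d$ into an element of $d_F+x\tilde d_1+x^2\fD^1$, where
\[
\tilde d_1=d_1-\tfrac{b-1}2\,\varepsilon+[d_F,A_1].
\]
Since $\Pi d_F=d_F\Pi=0$, we get $x\Pi\tilde d_1\Pi=d_C$, whatever $h$ is.

Write $x\tilde\delta_1$ for the adjoint of $x\tilde d_1$. The $c_i$ commute with $\Pi$, so $Q=\Pi^\perp(\tilde d_1+\tilde\delta_1)\Pi$ is a vertical smoothing operator. The skew-adjoint operator $\mathsf S=Q^*D_F^{-1}-D_F^{-1}Q$ satisfies $[D_F,\mathsf S]=-Q-Q^*$. Hence a further conjugation by $e^{x\kappa\mathsf S}$ removes the off-diagonal part $x(Q+Q^*)$ and changes nothing else modulo $x^2\fD^1$. Finally, $d^2=0$ gives $d_F\tilde d_1\Pi=0$ and $\delta_F\tilde\delta_1\Pi=0$. Therefore $D_F^{-1}Q=\Delta_F^{-1}(d_F\tilde\delta_1+\delta_F\tilde d_1)\Pi$ preserves degrees, and we take $U_0=Ae^{x\kappa\mathsf S}$.
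\end{proof}

We keep writing $d$ and $\delta$ for the components of $D$ that raise and lower the degree. Put $c_0=\varepsilon-\iota$. The symmetric elliptic operator $\mathsf T=(\varepsilon+\iota)(N_B-\frac b2)+d_\sH+\delta_\sH$ on $B$ anticommutes with $c_0$. With the self-adjoint operator $\mathsf A=\frac12-c_0\mathsf T$ we obtain
\begin{equation}\label{DC}
D_C:=d_C+\delta_C=c_0\Big(\partial_r+\frac{\mathsf A}r\Big),\qquad L:=D_C^2=-\partial_r^2-\frac1r\partial_r+\frac{\mathsf A^2}{r^2}.
\end{equation}
Fix a degree $q$, and let $P=U^{-1}\Delta_qU$ be the restriction of $D^2$ to $q$-forms. Squaring the normal form gives
\begin{equation}\label{blocks}
P-\Delta_F\in x\fD,\qquad P\Pi,\ \Pi P\in x^2\fD,\qquad \Pi P\Pi-L\Pi\in x^3\fD .
\end{equation}
For $\nu\ge0$ let $E_\nu=\ker(\mathsf A^2-\nu^2)$ in degree $q$. Fix $\nu_*\in(0,1]$ such that $E_\nu=0$ for $0<\nu<\nu_*$.

\subsection{Rescaled coordinates and elliptic estimates}
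Trivialize the fibration and the bundles over finitely many charts of $B$. For $y_0\in B$, $0<w\le1$ and small $\rho>0$, introduce $V=(V_0,\bar V)\in\R^{b+1}$ by
\begin{equation}\label{V}
wr=\rho^{-1}+V_0,\qquad y=y_0+\rho\bar V .
\end{equation}
Then $x=w\rho/(1+\rho V_0)$, $w^{-1}\partial_r=\partial_{V_0}$ and $w^{-1}x\partial_{y}=(1+\rho V_0)^{-1}\partial_{\bar V}$. Write $\Pi_0=\Pi(y_0)$. For $|\rho V|\le c$ with $c$ small, the operator $\Theta=\Pi(y)\Pi_0+\Pi^\perp(y)\Pi_0^\perp$ is invertible and intertwines $\Pi_0$ with $\Pi(y)$. By Proposition \ref{normalform},
\begin{equation}\label{model}
\cD:=w^{-1}\Theta^{-1}D\Theta=w^{-1}\mathsf F+\sum\mathsf B_i\partial_{V_i}+\rho\,\mathsf C,\qquad \mathsf F=\Pi_0^\perp\mathsf F\,\Pi_0^\perp .
\end{equation}
Here $\mathsf F,\mathsf B_i,\mathsf C$ are operators on $F$ of order $1,0,1$, smooth in $(y_0,\rho V,w\rho)$. At $\rho=0$ we have $\mathsf F=D_F(y_0)$ and $\mathsf B_i=c_i$. So $\cD_0:=\cD|_{\rho=0}$ satisfies $\cD_0^2=w^{-2}\Delta_F(y_0)+\Delta_V$, with a Euclidean Laplacian $\Delta_V$. We call $\Omega_s=\{|V|<s\}\times F$ a \emph{box}.

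\begin{Lem}\label{elliptic}
There is $\rho_0>0$ such that for each $j$, uniformly in $y_0$, $w\le1$ and $\rho\le\rho_0$,
\[
\|u\|_{H^{j+2}(\Omega_1)}\lesssim\|\cD^2u\|_{H^j(\Omega_2)}+\|u\|_{L^2(\Omega_2)} .
\]
\end{Lem}

\begin{proof}
Define the Sobolev norms $\|\cdot\|_j$ by powers of $1+\Delta_V+\Delta_F(y_0)$. Then $\|\cD_0u\|_j^2=w^{-2}\|D_F(y_0)u\|^2_j+\|\nabla_Vu\|_j^2$. For $u$ supported in $\Omega_2$, \eqref{model} shows that $\|(\cD-\cD_0)u\|_j\le C_j\rho\,(\|\cD_0u\|_j+\|u\|_j)$. If $\rho$ is small, depending on $j$, we conclude that
\begin{equation}\label{first}
w^{-1}\|D_F(y_0)u\|_j+\|u\|_{j+1}\lesssim\|\cD u\|_j+\|u\|_j .
\end{equation}
Commutators of $\cD$ with cutoffs in $V$ are uniformly bounded operators of order zero. Iterating \eqref{first} thus gives the claim with an additional term $\|\cD u\|_{L^2(\Omega_{3/2})}$. This term is removed by an integration by parts, since $D$ is symmetric. In the remaining case $\rho$ is bounded below. If $x$ is small, we cover $\Omega_1$ by a bounded number of boxes with smaller $\rho$ and larger $w$. Otherwise the claim is interior elliptic regularity for $d+\delta$.
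\end{proof}

\section{The compact heat space and outline of the construction}\label{space}

For $t\ge1$ we write
\[
w=t^{-1/2},\qquad R=wr,\qquad R'=wr' .
\]
The single space is $X=[\,[0,1]_w\times\Mb;\{0\}\times\partial M]$. We denote the lift of $\{w=0\}$ by zf and the front face by cf. They have defining functions $R/(1+R)$ and $w+x$. The interior of cf is $\mathcal C=(0,\infty)_R\times\partial M$. Let $\sA(X)$ be the space of polyhomogeneous sections on $X$ that vanish to infinite order at $R=\infty$.

The double space $Y$ is obtained from $[0,1]_w\times\Mb^2$ as follows. We first blow up $\{w=x=x'=0\}$, which creates a face $\mathrm{ff}_0$. We then blow up the lifts of $\{w=x=0\}$, $\{w=x'=0\}$ and $\{x=x'=0\}$, which creates $\mathrm{lf}_0$, $\mathrm{rf}_0$ and ff. Finally we blow up the fibre diagonal $\{x/x'=1,\ y=y'\}$ inside ff, which creates fd. The lifts of $\{w=0\}$, $\{x=0\}$, $\{x'=0\}$ are called zf, lf, rf. For trivial fibres this is the space of \cite{GH1,Sher}. The additional blowup of the fibre diagonal in $\mathrm{ff}_0$, needed for the resolvent in \cite{GTV,KR}, is not needed here.

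Both projections lift to b-maps $Y\to X$. Hence the product $u(w,p)\otimes u'(w,p')$ of two elements of $\sA(X)$ is polyhomogeneous on $Y$, and it vanishes to infinite order at lf, rf, ff and fd. Near fd we have the coordinates $(w,\rho,y',V,z,z')$, with $V$ as in \eqref{V} for $\rho=1/R'$ and $y_0=y'$. Here $w$ defines $\mathrm{ff}_0$, $\rho$ defines fd, and ff lies at $|V|=\infty$.

Over $w>0$, the space $Y$ is the product of $(0,1]$ with the $\phi$-double space. This is the part $t\ge1$ of $HM_\phi$, and we define $\overline{HM}_\phi:=HM_\phi\cup Y$.

As in \cite{Sher}, we pass from resolvents to heat operators by
\begin{equation}\label{contour}
e^{-tP}=\frac{w^2}{2\pi i}\int_\Gamma e^\zeta\,(P+w^2\zeta)^{-1}d\zeta .
\end{equation}
The contour $\Gamma$ consists of the rays $\arg\zeta=\pm\frac{3\pi}4$, $|\zeta|\ge1$, joined by the arc of the unit circle through $1$. We write $\lambda=k^2e^{i\theta}$ with $|\theta|\le\frac{3\pi}4$. A function of $\lambda$ is called polyhomogeneous on $[0,1]$ or $X$ if it is so with $k$ in place of $w$, smoothly in $\theta$. In that context $R$ means $kr$.

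\begin{Lem}\label{rescale}
Let $u(\lambda)$ be polyhomogeneous on $[0,1]$ or lie in $\sA(X)$, with support in $k<1$. Then $u(w^2\zeta)$ is of the same type in the variable $w$, with the same index family. Each of its seminorms grows at most polynomially in $\zeta\in\Gamma$.
\end{Lem}

\begin{proof}
As seminorms we may take weighted suprema of b-derivatives of $\prod(k\partial_k-\gamma)u$ and of $\prod(k\partial_k+\kappa x\partial_x-\gamma)u$. The products run over initial segments of the index sets at zf and cf, respectively. These operators commute with the dilation $k=|\zeta|^{1/2}w$, and the weights change by at most a power of $|\zeta|$.
\end{proof}

The construction has four steps.\medskip

\noindent\underline{\emph{Step 1:}} We study $P$ at zero energy. We perturb it by a compactly supported operator of finite rank, obtaining a reference operator $\Pt\ge0$ which has neither decaying nor logarithmically growing solutions.\medskip

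\noindent\underline{\emph{Step 2:}} We show by matched asymptotics, in the spirit of \cite{GH1}, that the resolvent of $\Pt$ preserves $\sA(X)$.\medskip

\noindent\underline{\emph{Step 3:}} We prove that the heat kernel of $\Pt$ is polyhomogeneous on $Y$. A priori estimates and interpolation take the place of a composition theorem.\medskip

\noindent\underline{\emph{Step 4:}} We return to $P$ by inverting a finite matrix, as is customary at thresholds, cf. \cite{JN,MS}. Its determinant is the only source of inverse logarithms.

\section{Step 1: Zero energy and the reference operator}\label{step1}

\subsection{Expansions at the boundary}
The \emph{indicial solutions} of $L$ are $r^{\pm\nu}e$ with $e\in E_\nu$, $\nu>0$, and $e+e'\log r$ with $e,e'\in E_0$. We recall two consequences of the Mellin transform, cf. \cite[Chapter 5]{Mel}. First, if $f=\Pi f\in S^{a+2}$ and $\epsilon>0$, then $Lu=f$ has a solution in $S^{a-\epsilon}$ near $r=\infty$. It can be chosen polyhomogeneous of order $\ge a$ if $f$ is polyhomogeneous of order $\ge a+2$. Second, any $u\in S^a$ with $Lu=0$ near $r=\infty$ has an expansion in indicial solutions.

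\begin{Lem}\label{formal}\
\begin{enumerate}
\item Let $f$ be polyhomogeneous of order $\ge a+1$, with $\Pi f$ of order $\ge a+2$. Then $Pu-f\in\Cd$ for some polyhomogeneous $u$ of order $\ge a$, with $\Pi^\perp u$ of order $\ge a+1$. If instead $f\in S^{a+2}$, then $Pu-f\in\Cd$ for some $u\in S^{a-\epsilon}$.
\item If $u\in S^a$ and $Pu\in S^{a+2}$, then $\Pi^\perp u\in S^{a+2}$.
\item Each indicial solution of order $a$ agrees, modulo order $\ge a+1$, with a polyhomogeneous $u$ such that $Pu\in\Cd$.
\item If $u\in x^{-N}L^2$ and $Pu$ is polyhomogeneous, then $u$ is polyhomogeneous. If $Pu\in\Cd$ and $u\notin\Cd$, its leading term is an indicial solution.
\end{enumerate}
\end{Lem}

\begin{proof}
We use \eqref{blocks} throughout.

(1) Subtracting $P(\kappa\Delta_F^{-1}f)$ makes $f$ of order $\ge a+2$. We then subtract $P(\kappa u_0)$, where $Lu_0=\Pi f$. The new error satisfies the hypothesis with $a+1$ in place of $a$. We iterate and sum asymptotically. The conormal case is the same, with an arbitrarily small loss in each step.

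(2) Apply the relation $\Delta_F\Pi^\perp u\in\Pi^\perp Pu+x^2\fD u+x\fD\Pi^\perp u$ twice.

(3) If $v$ is the indicial solution, apply (1) to $P(\kappa v)$, with $a+1$ in place of $a$.

(4) By (1) we may assume $Pu\in\Cd$. Lemma \ref{elliptic} with $\rho=\rho_0$ shows that $u\in S^a$ for some $a$. By (2), $L\Pi u\in S^{a+3}$. So $u$ is a finite sum of indicial solutions modulo $S^{a+1/2}$. We subtract the corresponding sections from (3) and repeat.
\end{proof}

In particular, if $u$ has order $\ge0$ and $Pu\in\Cd$, then $u=e_u+e'_u\log r$ modulo order $\ge\nu_*$, where $e_u,e_u'\in E_0$. For two such sections we have Green's formula
\begin{equation}\label{green}
\la Pu,v\ra-\la u,Pv\ra=\la e_u,e_v'\ra-\la e_u',e_v\ra .
\end{equation}
Indeed, the left side is the limit of $\la u,[P,\chi(r/n)]v\ra$ as $n\to\infty$. By \eqref{blocks} and Lemma \ref{formal}(2), only $L$ and the leading terms contribute to it.

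\subsection{The energy space}
The next estimate is a quantitative form of Carron's non-parabolicity at infinity \cite{Car}.

\begin{Lem}\label{hardy}
There is a real function $\kappa_0\in C_c^\infty(M)$ such that for every $\epsilon>0$
\[
\|x^{1+\epsilon}v\|\le C_\epsilon(\|Dv\|+\|\kappa_0v\|),\qquad v\in C_c^\infty(M).
\]
\end{Lem}

\begin{proof}
After applying a fixed cutoff, we may assume that $v$ is supported in $r>r_0$ with $r_0$ large. Put $v_0=\Pi v$ and $v_1=\Pi^\perp v$. We sum \eqref{first} with $j=0$ over a partition of unity by boxes, for a fixed small $w$. This gives $\|v_1\|_{H^1_\phi}\lesssim\|Dv_1\|$, where $H^1_\phi$ is defined by the vertical derivatives and the $xZ_i$. By \eqref{DC}, $\|D_Cv_0\|^2=\|\partial_rv_0\|^2+\|x\mathsf Av_0\|^2$. Hardy's inequality $\|x^{1+\epsilon}v_0\|\le\epsilon^{-1}\|x^\epsilon\partial_rv_0\|$ and ellipticity of $\mathsf A$ therefore give $\|x^{1+\epsilon}v_0\|_{H^1_b}\le C_\epsilon\|D_Cv_0\|$. By Proposition \ref{normalform},
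\[
\|D_Cv_0\|+\|Dv_1\|\lesssim\|Dv\|+\|x^2v_0\|_{H^1_b}+\|xv_1\|_{H^1_\phi}.
\]
For large $r_0$ the last two terms are absorbed, using $\epsilon=\frac12$. The claim follows for all $\epsilon$.
\end{proof}

Let $\cE$ be the completion of the compactly supported $q$-forms under $\|Dv\|^2+\|\kappa_0v\|^2$. It embeds into $x^{-1-\epsilon}L^2$, and compactly into $L^2_{\rm loc}$. So the form $\|Dv\|^2$ on $\cE$ is Fredholm, and so is any finite rank perturbation of it. For polyhomogeneous $u$ with $Pu\in\Cd$ we have
\begin{equation}\label{bounded}
u\in\cE\iff u\text{ is bounded}.
\end{equation}
Indeed, $u\in\cE$ has order $\ge0$ by Lemma \ref{hardy}, and $Du=c_0e_u'/r$ modulo order $>1$. Thus $Du\in L^2$ forces $e_u'=0$. Conversely, a bounded $u$ is the limit in $\cE$ of $\chi(n^{-1}\log r)u$.

Hence the space $\cN$ of bounded solutions of $P\psi=0$ equals $\{\psi\in\cE:D\psi=0\}$ and has finite dimension. Let $\cN_0=\{\psi\in\cN:e_\psi=0\}$ be the subspace of decaying solutions. In the present normalization, critical forms of the first kind have a leading term $r^{-1}e$, and those of the second kind have order $0$ and $e'_\psi\ne0$.

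\begin{Prop}\label{reference}
There are a linear map $\Phi:\mathbb C^l\to C_c^\infty(M)$ and a diagonal matrix $J$ with entries $\pm1$ such that $\Pt=P+\Phi J\Phi^*$ has the following properties.
\begin{enumerate}
\item $\Pt\ge0$. For each $e\in E_0$ there is a unique bounded solution $\psi_e$ of $\Pt\psi_e=0$ with boundary value $e$.
\item Let $a\le0$. If $f$ is polyhomogeneous of order $\ge a+2$, then $\Pt u=f$ has a polyhomogeneous solution of order $\ge a$. If $f\in S^{a+2}$, it has a solution in $S^{a-\epsilon}$. The kernel of $\Pt$ in $S^a$ has finite dimension.
\item Suppose there is no critical $q$-form of the second kind, and let $(\psi_i)$ be a basis of $\cN_0$. Then we may take $\Pt=P+\sum\la\,\cdot\,,\varphi_i\ra\varphi_i$ with $\la\psi_i,\varphi_j\ra=\delta_{ij}$, and all $\psi_e$ lie in $\cN$.
\end{enumerate}
\end{Prop}

\begin{proof}
We first show that each $e\in E_0$ is the boundary value of some $u\in\cE$ with $Pu\in C_c^\infty$. By the Riesz theorem, $(P+\kappa_0^2)u=f$ has a solution $u_f\in\cE$ for each $f\in\Cd$. Together with Lemma \ref{formal}(3), this yields for $e'\in E_0$ a solution $v=e'\log r+O(1)$ of $(P+\kappa_0^2)v=0$. By \eqref{green}, $\la f,v\ra=\la e_{u_f},e'\ra$. If this vanishes for all $f\in C^\infty_c$, then $v=0$ and $e'=0$. So the $e_{u_f}$ with $f\in C_c^\infty$ fill $E_0$, as claimed.

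Write $\cN=\cN_0\oplus\cN'$. Choose a space $\Psi'\subset\cE$ with $P\Psi'\subset C_c^\infty$ such that the boundary value maps $\Psi=\cN'\oplus\Psi'$ isomorphically onto $E_0$. Choose a basis $(\psi_j')$ of $\Psi'$ for which the $D\psi_j'$ are orthonormal. Choose $\varphi_i\in C_c^\infty$ dual to a basis of $\cN_0$ and orthogonal to $\Psi$. We define $\Pt$ by the quadratic form
\[
\Big(\|Dv\|^2-\sum_j|\la v,P\psi_j'\ra|^2\Big)+\sum_i|\la v,\varphi_i\ra|^2 .
\]
Since $\la v,P\psi'_j\ra=\la Dv,D\psi_j'\ra$, the bracket is non-negative by Bessel's inequality. On $\cE$ it vanishes exactly on $\cN\oplus\Psi'=\cN_0\oplus\Psi$. The null space of the whole form is therefore $\Psi$, which proves (1).

For (2), Lemma \ref{formal}(1) reduces solvability to the case $f\in\Cd$. By \eqref{green} we can make $f$ orthogonal to $\Psi$ by subtracting $\Pt v$, with $v=e'\log r+\dots$ as in Lemma \ref{formal}(3). The Fredholm alternative then gives a solution in $\cE$. By Lemma \ref{formal}(4), the space $\Psi$ has finite codimension in the kernel of $\Pt$ on $S^a$.

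For (3) we show that $\Psi'=0$. Otherwise some $e'\ne0$ is orthogonal to the boundary values of $\cN$. For $v=e'\log r+\dots$ as above, $Pv\perp\cN$ by \eqref{green}. So $Pv=Pu$ for some $u\in\cE$, and $v-u$ is critical of the second kind.
\end{proof}

The following substitute for Taylor's formula will describe the heat kernel for $r\ll\sqrt t$.

\begin{Lem}\label{taylor}
For each $n\ge1$ there are a continuous map $\mathcal I_n:S^0\to S^{-2n-1}$ and a finite rank operator $T_n=\sum\la\,\cdot\,,f_i\ra v_i$, with $f_i\in C_c^\infty$ and polyhomogeneous $v_i\in S^{-2n-1}$, such that
\[
(1-T_n)u=\mathcal I_n\Pt^nu,\qquad u\in S^0 .
\]
\end{Lem}

\begin{proof}
By Proposition \ref{reference}(2) and Lemma \ref{formal}(4), the kernel of $\Pt^n$ in $S^{-2n-1}$ has a finite basis $(v_i)$ of polyhomogeneous sections. Choose $(f_i)$ dual to it. Applying Proposition \ref{reference}(2) $n$ times with $\epsilon=1/n$, we find for each $f\in S^0$ a unique $\mathcal I_nf\in S^{-2n-1}\cap\ker T_n$ with $\Pt^n\mathcal I_nf=f$. Continuity follows from the closed graph theorem, and the formula from uniqueness.
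\end{proof}

\section{Step 2: The resolvent of the reference operator}\label{step2}

We write $\cR(\lambda)=(P+\lambda)^{-1}$ and $\Rt(\lambda)=(\Pt+\lambda)^{-1}$, where $|\arg\lambda|\le\frac{3\pi}4$.

\begin{Lem}\label{schwartz}
Both resolvents and their $\lambda$-derivatives act on $\Cd$, with seminorm bounds that are polynomial in $|\lambda|+|\lambda|^{-1}$.
\end{Lem}

\begin{proof}
The spectral theorem gives such bounds for $\Rt$ and $D\Rt$ on $L^2$. With $r_\epsilon=r/(1+\epsilon r)$ we have $r_\epsilon^n\Rt=\Rt r_\epsilon^n+\Rt[\Pt,r_\epsilon^n]\Rt$. The commutator has the form $(DA_\epsilon+A'_\epsilon)r_\epsilon^{n-1}$ with uniformly bounded $A_\epsilon$, $A'_\epsilon$. By induction we obtain bounds on each $r^{-n}L^2$. Derivatives are controlled by Lemma \ref{elliptic} with $w=1$. The same argument applies to $\cR$.
\end{proof}

\begin{Lem}\label{cone}
Let $0<\mu<\nu_*$. Let $f=\Pi f$ on $\mathcal C$ be rapidly decreasing with all derivatives at $R=\infty$, and polyhomogeneous of order $\ge\mu-2$ at $R=0$. Then $(L+e^{i\theta})v=f$, with $L$ acting in $R$, has a solution $v=\chi(R)e+v'$. Here $e\in E_0$, and $v'$ is rapidly decreasing at $R=\infty$ and polyhomogeneous of order $\ge\mu$ at $R=0$.
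\end{Lem}

\begin{proof}
Solving term by term at $R=0$, we may assume $f=O(R^\infty)$ there. We then apply the resolvent of the Friedrichs extension of $L$. The solution decreases rapidly by the argument of Lemma \ref{schwartz}. It is polyhomogeneous at $R=0$, with an indicial solution as leading term, because $R^2(L+e^{i\theta})$ is an elliptic b-operator \cite[Chapter 5]{Mel}. Finite energy excludes $R^{-\nu}$ and $\log R$. So the solution equals an element of $E_0$ modulo order $\ge\nu_*$.
\end{proof}

We say that $f\in\sA(X)$ has order $(\alpha,\beta)$ if it has order $\ge\alpha$ at zf and $\ge\beta$ at cf. Put $\tau=\nu_*/4$. Let $\mathscr F^a$ consist of all $f$ of order $(a+2\tau,a+1)$ for which $\Pi f$ has order $\ge a+2$ at cf. The union of these spaces is $\sA(X)$.

\begin{Prop}\label{matching}
If $f\in\mathscr F^a$, then $\Rt(\lambda)f$ lies in $\sA(X)$ and has order $(a,a)$. Its index family can be chosen to depend only on that of $f$.
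\end{Prop}

\begin{proof}
It suffices to find $u$ of order $(a,a)$ with $f-(\Pt+\lambda)u\in\mathscr F^{a+\tau}$. Iteration and asymptotic summation then leave an error that is $O(k^\infty)$ in $\Cd$, with all derivatives. By Lemma \ref{schwartz}, $\Rt$ preserves this property. We make three corrections, and denote the current error by $f$ each time. The term $\Phi J\Phi^*u$ vanishes near cf and has at least the order of $u$ at zf.

\emph{The fibres.} Suppose $f$ has order $(\alpha,\beta-1)$, and $\Pi f$ has order $\ge\beta$ at cf. By \eqref{blocks}, the correction $\kappa\Delta_F^{-1}f$ leaves an error of order $(\alpha,\beta)$. So we may assume that $f$ has order $(a+2\tau,a+2)$.

\emph{The face} cf. Consider a term $k^{\gamma+2}(\log k)^jg$ in the expansion at cf, with $g$ a section on $\mathcal C$ and $a\le\gamma<a+\tau$. At $R=0$, $g$ has order $\ge\mu-2$, where $\mu=a+2\tau-\gamma\in(\tau,2\tau]$. Solve $(L+e^{i\theta})(\chi e+v')=\Pi g$ by Lemma \ref{cone} and put
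\[
u=k^\gamma(\log k)^j\big(\chi(R)\psi_e+\kappa v'\big).
\]
This has order $(\gamma,\gamma)$. Since $\Pt\psi_e=0$, the section $(\Pt+\lambda)u$ has order $\ge\gamma+\mu=a+2\tau$ at zf. At cf it has order $\ge\gamma+2$, by \eqref{blocks} and Lemma \ref{formal}(2). Its $\Pi$-component there equals $k^{\gamma+2}(\log k)^j\Pi g$ modulo order $\ge\gamma+2+\nu_*$. We make these finitely many corrections and repeat the correction on the fibres. The error then has order $(a+2\tau,a+2+\tau)$.

\emph{The face} zf. Consider a term $k^\gamma(\log k)^jg$ in the expansion at zf, with $a+2\tau\le\gamma<a+3\tau$. Then $g$ is polyhomogeneous on $\Mb$ of order $\ge a'+2$, where $a'=a+\tau-\gamma<0$. By Proposition \ref{reference}(2), $\Pt v=g$ has a solution of order $\ge a'$, and $\Pi^\perp v$ has order $\ge a'+2$. The section $u=k^\gamma(\log k)^j\chi(R)v$ has order $(\gamma,a+\tau)$, and
\[
(\Pt+\lambda)u-k^\gamma(\log k)^j\chi(R)g\quad\text{has order}\quad(\gamma+2,\,a+2+\tau).
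\]
After these corrections the error has order $(a+3\tau,a+2+\tau)$, so it lies in $\mathscr F^{a+\tau}$.

All solutions above can be chosen linearly and continuously in the data and smoothly in $\theta$, with index sets determined by those of the data.
\end{proof}

Let $\mathscr S$ be the space of sections on $\mathcal C$ that vanish to infinite order at $R=0$ and $R=\infty$, with increasing seminorms $|\cdot|_s$. For $f\in\mathscr S$ we put $f_w=\kappa\, f(wr,\cdot)\in\sA(X)$.

\begin{Cor}\label{weak}\
\begin{enumerate}
\item If $f\in C_c^\infty(M)$, then $e^{-t\Pt}f\in\sA(X)$.
\item For every $N$ there are $s$ and a nonzero polynomial $Q$ with real roots such that
\[
\big|Q(w\partial_w)\la e^{-t\Pt}f_w,g_w\ra\big|\le Cw^N|f|_s|g|_s,\qquad f,g\in\mathscr S .
\]
\end{enumerate}
\end{Cor}

\begin{proof}
Insert the cutoff $\chi(k)$, with $k=w|\zeta|^{1/2}$, into \eqref{contour} for $\Pt$. By Lemma \ref{schwartz} and the decay of $e^\zeta$, this causes an error $O(w^\infty)$. Now (1) follows from Proposition \ref{matching} and Lemma \ref{rescale}.

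By Proposition \ref{matching}, $\la\Rt(\lambda)f_k,g_k\ra$ is polyhomogeneous in $k$ with a fixed index set. By the closed graph theorem it depends separately, hence jointly, continuously on $f$ and $g$. Moreover $f_w=\tilde f_k$, where $\tilde f(R,\cdot)=f(|\zeta|^{-1/2}R,\cdot)$ is polynomially bounded in $\mathscr S$. By Lemma \ref{rescale}, the map $(f,g)\mapsto\la e^{-t\Pt}f_w,g_w\ra$ is therefore continuous into a fixed space of polyhomogeneous functions. This implies (2).
\end{proof}

\section{Step 3: The heat kernel of the reference operator}\label{step3}

Let $K(w,p,p')$ be the kernel of $e^{-t\Pt}$. For a weight $\mathfrak a$ we write $G=O_b(\mathfrak a)$ if all derivatives of $G$ by $w\partial_w$ and by b-vector fields in $p$ and $p'$ are $O(\mathfrak a)$. Our weights are comparable to constants on unit cubes in $\log w$, $\log r$, $\log r'$ and the coordinates of $\partial M$, so that \eqref{interp} applies on these cubes. Choose $r_1$ such that $\{r\le r_1\}$ contains the complement of the collar and the supports of the range of $\Phi$. We decrease $\rho_0$ so that all boxes lie in $r>r_1$.

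\subsection{A priori estimates}
To a point $p$ with $x\le\rho_0$ we attach the box centred at its fibre, with $\max(w,x/\rho_0)\asymp w+x$ in place of the parameter $w$. Its parameter $\rho$ is comparable to $(1+R)^{-1}$, and its volume to
\[
\mathrm{v}(p)=(w+x)^{-2}(1+R)^{1-b}.
\]
For $x\ge\rho_0$ we use fixed charts instead. Let $\mathsf d$ be the pseudo-distance on $M$ obtained from $dr^2+r^2g_B$ by collapsing $\{r\le r_1\}$ to a point.

\begin{Lem}\label{apriori}
All derivatives of $K$ by $w\partial_w$ and by the box coordinates at $p$ and $p'$ are
\[
O\big(\mathrm v(p)^{-1/2}\,\mathrm v(p')^{-1/2}\,e^{-w\mathsf d(p,p')/2}\big).
\]
The same holds for the kernel of $e^{-tP}$.
\end{Lem}

\begin{proof}
By Lemma \ref{elliptic}, each box derivative of a section $u$ at $p$ is bounded by $C\mathrm v(p)^{-1/2}\|(1+t\Pt)^nu\|$ for some $n$. The operators $(1+t\Pt)^{n}e^{-t\Pt}$ are uniformly bounded for each $n$. This gives the estimate without the exponential factor.

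For that factor we use Davies' method \cite{Dav}. A bounded real function $\xi$ that is $w$-Lipschitz for $\mathsf d$ commutes with $U$ and with $\Phi J\Phi^*$. The real part of the form of $e^\xi\Pt e^{-\xi}$ is $\la\Pt u,u\ra-\|[D,\xi]u\|^2\ge-Cw^2\|u\|^2$. Hence $e^\xi e^{-t\Pt}e^{-\xi}$ is uniformly bounded. So the norm of $e^{-t\Pt}$ between the boxes at $p'$ and $p$ is $O(e^{-w\mathsf d(p,p')})$. We conclude by \eqref{interp} with $\vartheta=\frac12$.
\end{proof}

Note that a b-derivative in $p$ costs at most a factor $1+R$ relative to a box derivative, and that $w\mathsf d\ge|R-R'|-C$.

\subsection{The expansion at fd}

\begin{Prop}\label{fdprop}
We have $K=K_\fd+K'$, where $K'=O_b((1+R+R')^{-N})$ for all $N$. The section $K_\fd$ is supported in $R,R'\ge2$. It equals $w^2R'^{\,b-1}$ times a smooth section on $Y$ which vanishes to infinite order at \textup{ff, lf, rf}.
\end{Prop}

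\begin{proof}
We use \eqref{model} and put $W=\Pi_0+w\Pi_0^\perp$. Since $w^{-1}W\mathsf F=w^{-1}\mathsf FW=\mathsf F$, the operator
\[
\mathcal P=W(\cD^2+\zeta)W=(W\cD)(\cD W)+\zeta W^2
\]
has coefficients that are smooth down to $w=0$. Expand it in a Taylor series $\sum\rho^j\mathcal P_j$. For $j\ge1$, $\mathcal P_j$ is independent of $\zeta$ and is a polynomial in $V$ and $\partial_V$, whose coefficients are operators on $F$ that are smooth in $(w,y_0)$. The leading term is $\mathcal P_0=\Delta_F(y_0)+W^2(\Delta_V+\zeta)$. Its inverse is the Fourier multiplier $\mathcal G(\zeta+|\xi|^2)$ in $V$, where
\[
\mathcal G(\mu)=\mu^{-1}\Pi_0+(\Delta_F(y_0)+w^2\mu)^{-1}\Pi_0^\perp .
\]
It acts on Schwartz sections of $\R^{b+1}\times F$, smoothly in $y_0$ and $w\in[0,1]$, with polynomial bounds in $\zeta\in\Gamma$. So $\mathcal P$ has a formal inverse $\sum\rho^j\mathcal G_j$ with coefficients of the same kind. We put
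\[
\mathsf k_j=\frac1{2\pi i}\int_\Gamma e^\zeta\,W\mathcal G_jW\,d\zeta .
\]

Let us describe the kernel of $\mathsf k_j$. Commuting the factors $V$ to the left, we write $\mathcal G_j$ as a finite sum of monomials in $V$ times multipliers $\xi^\alpha\mathcal M(\zeta+|\xi|^2)$. Here $\mathcal M(\mu)$ is a product of derivatives of $\mathcal G(\mu)$ and of operators on $F$ independent of $\mu$. After a shift of contour, such a multiplier integrates to $\xi^\alpha e^{-|\xi|^2}\int_\Gamma e^\mu\mathcal M(\mu)d\mu$. Each $\mu$-derivative lowers the order of $\mathcal M$ by two and retains polynomial bounds. Integration by parts thus shows that the last integral is smoothing on $F$, smoothly in $(w,y_0)$. Hence the kernel $\mathsf k_j(V,z,V',z')$ is $e^{-|V-V'|^2/4}$ times a polynomial in $(V,V')$, with coefficients smooth in $(w,y_0,z,z')$ up to $w=0$.

Let $f$ be supported in $\Omega_1$, and put $u=\chi(|\rho V|/c)\,W\sum_{j<N}\rho^j\mathcal G_jWf$. By Taylor's formula there is $s$ with
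\[
\|(\cD^2+\zeta)u-f\|_{L^2}\lesssim w^{-1}\rho^N|\zeta|^s\|f\|_{C^s}.
\]
We have $\Pt=P$ on $|\rho V|\le c$, and $(w^{-2}\Pt+\zeta)^{-1}$ is uniformly bounded on $L^2$. Let $\mathsf k$ be the kernel of $\Theta^{-1}e^{-t\Pt}\Theta$ with respect to $dV'dz'$. By \eqref{contour}, $\mathsf k-\sum_{j<N}\rho^j\mathsf k_j$ is $O(w^{-1}\rho^N)$ in a negative Sobolev norm, on unit cubes in $|\rho V|\le c/2$, $|V'|<1$. All its derivatives on these cubes are bounded, by Lemma \ref{apriori}. By \eqref{interp} it is $O(w^{-1/2}\rho^{N/2})$ pointwise at $V'=0$.

At $V'=0$ we have $\rho=1/R'$ and $y_0=y'$, and $K$ equals $w^2\rho^{1-b}\Theta\mathsf k$ up to a smooth density factor. We define $K_\fd$ by replacing $\mathsf k$ here with a Borel sum of $\sum\rho^j\mathsf k_j|_{V'=0}$. We cut off to small $\rho$ and $|\rho V|$, and use a partition of unity in $y'$. Then $K'=K-K_\fd$ is $O((1+R+R')^{-N})$ for all $N$. This follows from the preceding estimate where $|\rho V|$ is small, and from Lemma \ref{apriori} elsewhere. Each b-derivative of $K$ and $K_\fd$ is bounded by a power of $1+R+R'$. So \eqref{interp} gives the same decay for all b-derivatives of $K'$.
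\end{proof}

\subsection{The expansions at zf, $\mathrm{lf}_0$ and $\mathrm{rf}_0$}
Put $\fm=R+R^{-1}+R'+R'^{-1}$. The function $\fm^{-1}$ vanishes at all faces of $Y$ named in \S\ref{space}, except $\mathrm{ff}_0$.

\begin{Prop}\label{inner}
For each $n$ we have $K'=K_n+G_n$ with $G_n=O_b(w^{-3}\fm^{-2n})$. The section $K_n$ is a finite sum of products of elements of $\sA(X)$, and $K_n=O_b(w^{-3})$.
\end{Prop}

\begin{proof}
Write $\chi=\chi(R)$ and $T=T_n$, and put $\Sigma=1-\chi T$. We define
\[
K_n=K-\Sigma K\Sigma^*=\chi TK+KT^*\chi-\chi TKT^*\chi,\qquad G_n=\Sigma K\Sigma^*-K_\fd .
\]
The kernel $K_n$ is built from $\chi v_i$, $e^{-t\Pt}f_i$ and $\la e^{-t\Pt}f_i,f_j\ra$. It has the stated form by Corollary \ref{weak}(1). Its bound follows from that of $G_n$, which we now prove. We expand $\Sigma=(1-\chi)+\chi(1-T)$ on both sides.

The term $(1-\chi)K(1-\chi)-K_\fd=(1-\chi)K'(1-\chi)$ is $O_b(\fm^{-N})$ for all $N$.

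Next consider $A=\chi(1-T)K$. By Lemma \ref{taylor},
\[
A=w^{2n}\chi\,\mathcal I_n\big(t^n(-\partial_t)^nK\big).
\]
By Lemma \ref{apriori}, each $S^0$-seminorm in $p$ of any b-derivative of $K$ is bounded by a power of $1+R'$. So each b-derivative of $A$ is $O(w^{-1}R^{2n+1}(1+R')^s)$ for some $s$. On the other hand, Lemma \ref{apriori} shows that $\chi K$ and $\chi TK$ are $O_b(w^{-2n-1}(1+R')^{-N})$ for all $N$. The geometric mean of the two bounds, with weight $1/(2n+1)$ on the second, gives
\[
A=O_b\big(w^{-2}R^{2n}(1+R')^{-N}\big)\quad\text{for all }N.
\]
This controls the two mixed terms. The same bound holds with $t^n\partial_t^nK$ in place of $K$. Applying Lemma \ref{taylor} in $p'$, we obtain $A(1-T)^*\chi=O_b(w^{-3}R^{2n}R'^{\,2n+1})$, which controls the last term.
\end{proof}

\subsection{The expansion at $\mathrm{ff}_0$}

\begin{Th}\label{refheat}
The kernel $K$ is polyhomogeneous on $Y$.
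\end{Th}

\begin{proof}
We verify the hypothesis of Lemma \ref{finite} for $K'$. Write $\kappa\kappa'=\kappa(x)\kappa(x')$. Kernels containing this factor are regarded as functions on $(0,1]_w\times\mathcal C^2$. There $w\partial_w$ corresponds to the b-vector field $\cV=w\partial_w+x\partial_x+x'\partial_{x'}$, which is radial for $\mathrm{ff}_0$.

Fix $N$. We apply Corollary \ref{weak}(2) to $f,g$ supported in unit cubes in the logarithmic coordinates. Their $\mathscr S$-seminorms are bounded by powers of $\fm$ times $C^s$-norms. Since $K_\fd$ is polyhomogeneous, we find a polynomial $Q_1$ such that $Q_1(\cV)(\kappa\kappa'K')$ is $O(w^{N+2}\fm^s)$ in a negative Sobolev norm on such cubes. As $K'=O_b(1)$, the inequality \eqref{interp} yields
\[
Q_1(\cV)(\kappa\kappa'K')=O_b(w^{N+1}\fm^s).
\]
We may assume $s\ge N+5$. Note that $s$ has been fixed before $n$.

For any $n$, the section $K_n$ is polyhomogeneous and $O_b(w^{-3})$. Choose a polynomial $Q_2$ with real roots that annihilates enough terms of its expansion at $\mathrm{ff}_0$. Then
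\[
Q_2(\cV)(\kappa\kappa'K_n)=O_b\big(w^{-4}(w+x+x')^{N+5}\big)=O_b(w^{N+1}\fm^{N+5}).
\]
Put $G=\kappa\kappa'G_n$ and $Q=Q_1Q_2$. Then $Q(\cV)G$ is both $O_b(w^{N+1}\fm^s)$ and $O_b(w^{-3}\fm^{-2n})$. We take the geometric mean, with weight $1/(N+4)$ on the second bound, and choose $n$ large. This gives $Q(\cV)G=O_b(w^N\fm^{-N})$. Integrating this ordinary differential equation from $w=1$, we obtain
\[
G=\sum_{\rm finite}w^\gamma(\log w)^jG_{\gamma j}+O_b(w^{N-1}\fm^{-N}),\qquad G_{\gamma j}=O_b(\fm^{-N}).
\]
The $G_{\gamma j}$ are functions on $\mathcal C^2$, and $\gamma\ge-3$ because $G=O(w^{-3})$.

Multiply this identity by cutoffs in $x$ and $x'$ that equal $1$ on the support of $\kappa$. Each $G_{\gamma j}$ is a conormal function on $\mathrm{ff}_0$ vanishing to order $N$ at its boundary. So it defines a $C^{N-2}$ function on $Y$. The remainder vanishes to order $N-1$ at all faces, and is $C^{N-2}$ as well. For large $n$ the same holds for $(1-\kappa\kappa')G_n$, because $\fm\gtrsim w^{-1}$ on its support. Now Lemma \ref{finite} applies with $C=3$.
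\end{proof}

\section{Step 4: The finite rank correction}\label{step4}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the $l\times l$ matrix $\mathsf M(\lambda)=J-\Phi^*\Rt(\lambda)\Phi$. The resolvent identity shows that it is invertible, and that
\begin{equation}\label{woodbury}
\cR-\Rt=\Rt\Phi\,\mathsf M^{-1}\Phi^*\Rt,\qquad \mathsf M^{-1}=J+J\Phi^*\cR\Phi J .
\end{equation}
By Proposition \ref{matching}, the components of $\Rt\Phi$ and of the kernel of $\Phi^*\Rt$ lie in $\sA(X)$, and $\mathsf M$ is polyhomogeneous. By \eqref{woodbury}, $|\det\mathsf M|\gtrsim|\lambda|^l$ for small $\lambda$. So the expansion of $\det\mathsf M$ has a nonzero leading term. This term is holomorphic in $\lambda$, since $\det\mathsf M$ is. Hence
\begin{equation}\label{det}
\det\mathsf M(\lambda)=\lambda^\gamma\big(\mathsf p(\log\lambda)+\mathsf e(\lambda)\big),
\end{equation}
where $\mathsf p\ne0$ is a polynomial and $\mathsf e$ is polyhomogeneous of positive order.

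For $\lambda=w^2\zeta$ and $\eta=1/\log t$ we have $\log\lambda=\log\zeta-1/\eta$. We now treat $\eta$ as an independent variable and put
\[
\varpi(\eta,\zeta)=\frac{\chi(2\eta\log|\zeta|)}{\mathsf p(\log\zeta-1/\eta)} .
\]
Let $a_j$ be the roots of $\mathsf p$. The denominator is a constant multiple of $\prod_j\eta^{-1}(1-\eta\log\zeta+\eta a_j)$, and $\eta\log|\zeta|\le\frac12$ on the support of the numerator. So for small $\eta_0$, the function $\varpi$ is bounded and smooth in $\eta\in[0,\eta_0]$. Its derivatives are bounded by powers of $1+\log|\zeta|$.

Choose $k_0$ such that $|\varpi\mathsf e|\le\frac12$ for $k\le k_0$. With $\lambda=w^2\zeta$, define
\[
K^{(1)}(\eta)=\frac{w^2}{2\pi i}\int_\Gamma e^\zeta\,\chi(k/k_0)\,\Rt(\lambda)\Phi\,\frac{\varpi\,\lambda^{-\gamma}\operatorname{adj}\mathsf M(\lambda)}{1+\varpi\,\mathsf e(\lambda)}\,\Phi^*\Rt(\lambda)\,d\zeta .
\]
The fraction is polyhomogeneous in $\lambda$ with a fixed index set, smoothly in $\varpi$. By Lemma \ref{rescale}, $K^{(1)}(\eta)$ is a smooth family of polyhomogeneous sections on $Y$. They vanish to infinite order at lf, rf, ff and fd.

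Let $\eta=1/\log t$ with $t$ large. For $|\zeta|\le t^{1/4}$ both cutoffs equal $1$, and the fraction equals $\mathsf M^{-1}$. For $|\zeta|\ge t^{1/4}$, the kernels in this integral and in \eqref{woodbury} are polynomially bounded in $\Cd(\Mb^2)$, by Lemma \ref{schwartz}. By \eqref{contour} we conclude that
\[
e^{-tP}-K-K^{(1)}(1/\log t)=O(t^{-\infty})\quad\text{in }\Cd(\Mb^2),
\]
with all $t$-derivatives. For bounded $t\ge1$, \eqref{woodbury} shows that $e^{-tP}-K$ is smooth in $t$ with values in $\Cd(\Mb^2)$.

It remains to conjugate by $U$. The blowups defining $Y$ do not involve the fibre variables, so $U_0^{\pm1}$ preserve polyhomogeneity and index sets. The power of $x$ in $U$ multiplies kernels by $(xx')^{\frac{b-1}2}=w^{b-1}(RR')^{\frac{1-b}2}$. Let $H_1(\eta)$ be the kernel of $UK^{(1)}(\eta)U^{-1}$, cut off to small $w$ and $\eta$, and put $H_0=H-H_1(1/\log t)$. For $t\ge1$, $H_0$ has the asserted properties by Theorem \ref{refheat} and Proposition \ref{fdprop}. For $t\le2$ it has them by \cite[Corollary 7.2]{TV}. Finally, \eqref{mainbound} follows from Lemma \ref{apriori}, since $x^{\frac{b-1}2}\mathrm v(p)^{-1/2}=(w+x)^{\frac{b+1}2}$.
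\end{proof}

\section{The obstruction to polyhomogeneity}\label{obstruction}

\subsection{Proof of Theorem \ref{criterion}}
The implication (1)$\Rightarrow$(2) follows from the expansion at zf.

\subsubsection*{The implication (2)$\Rightarrow$(3)}
Assume (2). By the Laplace transform, $\la\cR(k^2)f,f\ra$ is polyhomogeneous at $k=0$ for each $f\in C_c^\infty$. We use that a polyhomogeneous function tending to zero is $O(k^{\epsilon})$ for some $\epsilon>0$. Below $\chi=\chi(kr)$ and $k$ is small.

Suppose that $\psi$ is critical of the first kind. Choose $f\in C_c^\infty$ with $\la f,\psi\ra=1$, orthogonal to the finite dimensional space $\ker_{L^2}P$. By the spectral theorem $k^2\la\cR(k^2)f,f\ra\to0$, so this quantity is $O(k^\epsilon)$. Since $\psi\in\cN$, we have $D\psi=0$. Hence $\|D(\chi\psi)\|^2\lesssim k^2$, while $\|\chi\psi\|^2\lesssim|\log k|$. The Cauchy-Schwarz inequality gives the contradiction
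\[
1=|\la f,\chi\psi\ra|^2\le\la\cR(k^2)f,f\ra\big(\|D(\chi\psi)\|^2+k^2\|\chi\psi\|^2\big)\lesssim k^\epsilon|\log k| .
\]

Suppose that $\psi$ is critical of the second kind, and let $e=e'_\psi\ne0$. Put $f=P\psi_e\in C_c^\infty$ and $u=\cR(k^2)f$. By \eqref{green}, $\la f,\psi\ra=\|e\|^2$. The functional $v\mapsto\|D(\psi_e-v)\|^2+k^2\|v\|^2$ is minimized by $u$, with minimum $\|D\psi_e\|^2-\la\cR(k^2)f,f\ra$. This minimum tends to zero with $k$, because $C_c^\infty$ is dense in $\cE$. Hence $\|u\|=O(k^{\epsilon-1})$ for some $\epsilon>0$. By \eqref{blocks} and Lemma \ref{formal}(2), $\|(P+k^2)(\chi\psi)\|=O(k^{1-\epsilon/2})$. We obtain the contradiction
\[
\|e\|^2=\la f,\chi\psi\ra=\la u,(P+k^2)(\chi\psi)\ra=O(k^{\epsilon/2}).
\]

\subsubsection*{The implication (3)$\Rightarrow$(1)}
It suffices to show that the polynomial $\mathsf p$ in \eqref{det} is constant. For then the proof of Theorem \ref{main} works with $\varpi=1/\mathsf p$, which does not depend on $\eta$.

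By (3) and Lemma \ref{formal}(4), an element of $\cN_0$ either has order $>1$ and lies in $L^2$, or has a leading term $r^{-\nu}e$ with $\nu_*\le\nu<1$. Choose a basis $(\psi_i)$ of $\cN_0$ in two parts. The first part is an orthonormal basis of $\ker_{L^2}P$, and for it we set $\mu_i=1$ and $h_i=\chi$. The second part has leading terms $r^{-\mu_i}e_i$, with $\mu_i<1$ and orthonormal $e_i\in E_{\mu_i}$. For it we let $h_i(R)$ be the multiple of $R^{\mu_i}\mathrm K_{\mu_i}(R)$ with $h_i(0)=1$, where $\mathrm K_\mu$ is the modified Bessel function. Then
\[
h_i>0,\qquad h_i=1+O(R^{2\mu_i}),\qquad (L+k^2)\big(h_i(kr)r^{-\mu_i}e_i\big)=0 .
\]

Take $\Pt$ as in Proposition \ref{reference}(3). Then $\Pt\psi_j=\varphi_j$, and therefore
\[
\mathsf M_{ji}(k^2)=\delta_{ij}-\la\Rt(k^2)\varphi_i,\Pt\psi_j\ra=k^2\la\Rt(k^2)\varphi_i,\psi_j\ra .
\]
Put $u_i=h_i(kr)\psi_i$. The error $(\Pt+k^2)u_i-\varphi_i$ has order $(2\mu_i,\mu_i+2)$, and its $\Pi$-component has order $>\mu_i+2$ at cf. So it lies in $\mathscr F^{\mu_i+\epsilon}$ for a small $\epsilon>0$. By Proposition \ref{matching}, $\Rt\varphi_i-u_i$ has order $(\mu_i+\epsilon,\mu_i+\epsilon)$. As $\psi_j=O(r^{-\mu_j})$, it contributes $o(k^{\mu_i+\mu_j})$ to $\mathsf M_{ji}$.

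It remains to find the limit of $k^{2-\mu_i-\mu_j}\la u_i,\psi_j\ra$. If $\mu_i=\mu_j=1$, the limit is $\la\psi_i,\psi_j\ra=\delta_{ij}$. If exactly one of them equals $1$, the limit is zero, since the square integrable form has order $>1$. If both are less than $1$, the substitution $R=kr$ gives the limit
\[
\la e_i,e_j\ra\int_0^\infty h_i(R)R^{1-\mu_i-\mu_j}\,dR .
\]
Thus $k^{-\mu_i-\mu_j}\mathsf M_{ji}$ converges to a positive diagonal matrix. Hence $\det\mathsf M(k^2)\sim c\,k^{2\sum\mu_i}$ with $c>0$, and $\mathsf p$ is constant.\qed

\subsection{Proof of Theorem \ref{topology}}
If $\psi$ is critical of the second kind, then $D\psi=c_0e'_\psi/r$ modulo order $>1$. So $d\psi$ or $\delta\psi$ is critical of the first kind. By Theorem \ref{criterion}, the full heat kernel is therefore polyhomogeneous if and only if there is no critical form of the first kind in any degree. After conjugation by $U$, the orders $\frac{b+1}2$ and $\frac{b-1}2$ in the definition of $H_\pm^q$ become $1$ and $0$. We use that $\la du,v\ra=\la u,\delta v\ra$ if both sides converge and the orders of $u$ and $v$ add up to more than $1$.

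\subsubsection*{Leading terms of critical forms}
Let $\psi$ be a critical $q$-form of the first kind. It lies in $\cN$, so $d\psi=\delta\psi=0$. Its leading term $r^{-1}(\alpha+dr\wedge\beta)$, with $\alpha,\beta\in\Omega^*(B,\sH)$, is then annihilated by $d_C$ and $\delta_C$. Consider the components $\alpha_j$ and $\beta_{j-1}$ of degree $j$ and $j-1$ on $B$, and put $s=j-\frac{b+1}2$. By \eqref{dC},
\[
d_\sH\alpha_j=0,\qquad d_\sH\beta_{j-1}=s\alpha_j,\qquad\delta_\sH\beta_{j-1}=0,\qquad\delta_\sH\alpha_j=-s\beta_{j-1}.
\]
It follows that $s\|\alpha_j\|^2=-s\|\beta_{j-1}\|^2$, so both components vanish unless $s=0$. Hence $b$ is odd, and $\alpha$ and $\beta$ are harmonic of degree $\frac{b+1}2$ and $\frac{b-1}2$ on $B$. This proves (1).

\subsubsection*{If $H^q_-\to H^q_+$ is bijective, no such $\psi$ exists}
By surjectivity $\psi=\omega+du$, with $\omega$ of order $>1$ and $u$ of order $\ge0$. Pair this identity with $v_n=f(r/n)r^{-1}\alpha$, where $f\in C_c^\infty(0,\infty)$ and $\int f\,dr/r=1$. Since $\delta_Cv_n=0$, we have $\delta v_n=O(r^{-3})$. As $n\to\infty$, the left side tends to $\|\alpha\|^2$ and the right side to zero. So $\alpha=0$.

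Since $d_C\beta=0$, the form $d(\kappa\beta)$ has order $\ge2$, and it is trivial in $H^q_+$. By injectivity it equals $du$ with $u$ of order $>0$. Thus it is orthogonal to $\psi$. On the other hand,
\[
\la d(\kappa\beta),\psi\ra=-\lim_{n\to\infty}\la[d,\chi(r/n)]\beta,\psi\ra=\|\beta\|^2 .
\]
So $\beta=0$ as well, which is a contradiction.

\subsubsection*{If there are no critical forms, each $H^q_-\to H^q_+$ is bijective}
Let $\omega$ be a closed $q$-form of order $\ge1$. We first solve $Pu=\delta\omega$ in degree $q-1$. Since $\Pi\delta\in x\fD$, Lemma \ref{formal}(1) gives $u_0$ of order $\ge0$, with $Du_0$ of order $\ge1$ and $f=Pu_0-\delta\omega\in\Cd$. Integration by parts shows that $f\perp\cN_0$. Solve $\Pt v=f$ with $v$ of order $\ge0$, where $\Pt$ is as in Proposition \ref{reference}(3). Pairing with $\psi_i$ and using \eqref{green} gives $\la v,\varphi_i\ra=0$, so $Pv=f$. Thus $u=u_0-v$ solves $Pu=\delta\omega$. It has order $\ge0$, and $Du$ has order $\ge1$.

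If $\omega$ has order $>1$, both inequalities can be made strict. Indeed, they are then strict for $u_0$, and $f\perp\cN$. So we may take $v\in\cE$, and remove its boundary value by subtracting some $\psi_e\in\cN$.

The form $\delta u$ is harmonic and bounded, so $d\delta u=0$. Hence $\omega-du$ is closed and coclosed, of order $\ge1$. It is not critical, so it has order $>1$. This proves surjectivity. Suppose now that $\omega$ has order $>1$ and $\omega=du'$ with $u'$ of order $\ge0$. Then $\|\omega-du\|^2=\la d(u'-u),\omega-du\ra=0$. So $\omega=du$ with $u$ of order $>0$, which proves injectivity.

\subsubsection*{Scattering metrics}
If $F$ is a point, critical forms of the first kind have degree $q=\frac{b+1}2=\frac m2$. By the above, only this degree has to be tested. In this degree $H_+^q$ and $H_-^q$ are the cohomologies of the complexes of polyhomogeneous b-forms of order $\ge0$ and $>0$, respectively. On the collar, integration along $x\partial_x$ from a fixed $x_0>0$ retracts the first complex onto $\Omega^*(\partial M)$. Integration from $x=0$ contracts the second. Hence $H_+^q=H^q(\Mb)$ and $H^q_-=H^q(\Mb,\partial M)$, which proves (2).\qed

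\subsection{Proof of Corollary \ref{zeta}}
The renormalized trace is the finite part of $\int_{x>\epsilon}\operatorname{tr}H(t,p,p)\,\mathrm{dvol}_{g_\phi}$ as $\epsilon\to0$. Its expansion at $t=0$ comes from the face td. The lifted diagonal in $Y$ is a copy of $X$, on which $\operatorname{tr}H$ is polyhomogeneous by Theorem \ref{criterion}. The integral of $\chi(R)\operatorname{tr}H$ is polyhomogeneous in $w$ by the pushforward theorem. The remaining part lives on a product with coordinates $w$ and $\rho=x/w$. We integrate its expansion at $\rho=0$ over $\rho>\epsilon/w$ and take the finite part. This gives a polyhomogeneous function of $w$, with at most one additional factor $\log w$. Therefore the Mellin transforms of the renormalized trace over $t\le1$ and over $t\ge1$ both extend meromorphically to $\mathbb C$. Their sum, divided by the Gamma function, is the renormalized zeta function.\qed

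\begin{thebibliography}{HHM}

\bibitem[Alb]{Alb} P. Albin, \emph{A renormalized index theorem for some complete asymptotically regular metrics: the Gauss-Bonnet theorem}, Adv. Math. 213 (2007).

\bibitem[Car]{Car} G. Carron, \emph{Th\'eor\`emes de l'indice sur les vari\'et\'es non-compactes}, J. Reine Angew. Math. 541 (2001).

\bibitem[Dav]{Dav} E. B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. 58 (1992).

\bibitem[GTV]{GTV} D. Grieser, M. Talebi and B. Vertman, \emph{Spectral geometry on manifolds with fibred boundary metrics I: Low energy resolvent}, arXiv:2009.10125.

\bibitem[GIS]{GIS} A. Grigor'yan, S. Ishiwata and L. Saloff-Coste, \emph{Heat kernel estimates on connected sums of parabolic manifolds}, arXiv:1608.01596.

\bibitem[GH1]{GH1} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds I}, arXiv:math/0701515.

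\bibitem[GH2]{GH2} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds II}, arXiv:math/0703316.

\bibitem[GS]{GS} C. Guillarmou and D. A. Sher, \emph{Low energy resolvent for the Hodge Laplacian: applications to Riesz transform, Sobolev estimates and analytic torsion}, arXiv:1310.4694.

\bibitem[HHM]{HHM} T. Hausel, E. Hunsicker and R. Mazzeo, \emph{Hodge cohomology of gravitational instantons}, Duke Math. J. 122 (2004).

\bibitem[JN]{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001).

\bibitem[KR]{KR} C. Kottke and F. Rochon, \emph{Low energy limit for the resolvent of some fibered boundary operators}, arXiv:2009.10108.

\bibitem[LV]{LV} J. O. Lye and B. Vertman, \emph{Analytic torsion for fibred boundary metrics and conic degeneration}, arXiv:2403.04402.

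\bibitem[Me1]{Mel} R. B. Melrose, \emph{The Atiyah-Patodi-Singer index theorem}, A K Peters, 1993.

\bibitem[Me2]{Mel2} R. B. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992).

\bibitem[MS]{MS} J. M\"uller and A. Strohmaier, \emph{The theory of Hahn meromorphic functions, a holomorphic Fredholm theorem and its applications}, arXiv:1205.0236.

\bibitem[She]{Sher} D. A. Sher, \emph{The heat kernel on an asymptotically conic manifold}, arXiv:1208.1808.

\bibitem[SW]{SW} A. Strohmaier and A. Waters, \emph{Geometric and obstacle scattering at low energy}, arXiv:1907.01444.

\bibitem[Tal]{Tal} M. Talebi, \emph{Analytic torsion on manifolds with fibred boundary metrics}, arXiv:2102.01619.

\bibitem[TV]{TV} M. Talebi and B. Vertman, \emph{Spectral geometry on manifolds with fibred boundary metrics II: heat kernel asymptotics}, arXiv:2101.08844.

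\bibitem[Wan]{Wang} X. P. Wang, \emph{Asymptotic expansion in time of the Schr\"odinger group on conical manifolds}, Ann. Inst. Fourier 56 (2006).

\end{thebibliography}

\end{document}
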